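\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\Mna}{\mathcal{M}_{\mathrm{na}}}
\newcommand{\Omf}{\Omega_{\mathrm{fin}}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\per}{\operatorname{per}}

\begin{document}
\title[Chaotic almost minimal models]{Chaotic almost minimal models for actions of residually finite groups}
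\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every countably infinite residually finite group admits a chaotic almost minimal (CAM) action, as conjectured by Cyr, Kra, and Schmieding. The action can be taken to be a topologically mixing binary subshift with any prescribed finite number of nonatomic ergodic measures. More generally, for every free action of such a group on a compact zero-dimensional space, and for every $\Z$-subshift, we construct a mixing CAM system with exactly the same nonatomic invariant measures, up to isomorphism. Neither finite generation nor amenability is assumed.
\end{abstract}

\maketitle

\section{Furstenberg's dichotomy and invariant measures}

Furstenberg~\cite{furstenberg} proved that the circle has no infinite proper closed subset invariant under both $x\mapsto 2x$ and $x\mapsto 3x$. Whether Lebesgue measure is the only nonatomic probability measure invariant under both maps is a famous problem. To separate the topological statement from its arithmetic setting, Cyr, Kra, and Schmieding~\cite{CKS} call an action {\em chaotic almost minimal}, or {\em CAM}, when it is faithful and topologically transitive, its finite orbits are dense, and its proper closed invariant subsets are all finite. A group is {\em CAM} if it has such an action on an infinite compact metric space.

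The main theorem of~\cite{CKS} produces, for each $d\geq 1$, a CAM subshift of $\{0,1\}^{\Z^d}$ with at least two nonatomic ergodic measures. The same paper shows that CAM groups are residually finite and conjectures the converse. Salo~\cite{salo} proved the conjecture for finitely generated groups, with systems that are moreover nonexpansive. His argument uses that finite subshifts are of finite type, which fails without finite generation, and he leaves the general case open.

We prove the conjecture for all countable groups, and at the same time replace the lower bound on the number of measures by an exact count.

\begin{theorem}
\label{th:groups}
Let $G$ be a countably infinite residually finite group. For every integer $N\geq 0$, there is a topologically mixing CAM subshift of $\{0,1\}^G$ with exactly $N$ nonatomic ergodic probability measures. In particular, a countable group is CAM if and only if it is infinite and residually finite.
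\end{theorem}

Thus every such group has a CAM action for which the analogue of Furstenberg's measure problem has a positive answer, and others for which it has a negative answer. This is a special case of our main result, which prescribes the measures themselves. Write $\CM(X)$ for the space of invariant Borel probability measures on $X$, and $\Mna(X)$ for the nonatomic ones. Call a zero-dimensional $G$-system $Y$ {\em nearly free} if for every finite $F\subset G\setminus\{e\}$, there is a clopen set $U\subset Y$ such that $U\cap gU=\emptyset$ for all $g\in F$ and $Y\setminus GU$ is finite. All free zero-dimensional systems and all $\Z$-subshifts are nearly free (Lemma~\ref{lemma:nearly-free}), and we allow $Y$ to be empty.

\begin{theorem}
\label{th:model}
Let $G$ be a countably infinite residually finite group and let $Y$ be a nearly free zero-dimensional $G$-system. There exist a topologically mixing CAM $G$-system $X$ on a Cantor set, an invariant Borel set $Y_0\subset Y$ of full measure for every $\mu\in\CM(Y)$, and an equivariant Borel injection $\varphi\colon Y_0\to X$, such that
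\[
\varphi_*\colon \Mna(Y)\to\Mna(X)
\]
is an affine homeomorphism onto $\Mna(X)$. In particular, the actions on $(Y,\mu)$ and $(X,\varphi_*\mu)$ are isomorphic for every $\mu\in\CM(Y)$.

If $Y\subset\CA^G$ is a subshift on a finite alphabet with at least two letters and $Y$ omits some constant configuration, then $X$ can be taken to be a subshift of $\CA^G$.
\end{theorem}

For abelian groups, the hypothesis on $Y$ is the natural one: every infinite zero-dimensional CAM system is itself nearly free, and the theorem is false if the hypothesis is dropped (Remark~\ref{remark:sharp}). For $\Z$-subshifts, no hypothesis remains.

\begin{corollary}
\label{cor:Z}
For every $\Z$-subshift $Y$, there is a mixing CAM subshift $X$, with at most one more letter, such that $X$ and $Y$ are Borel isomorphic after discarding sets that are null for all nonatomic invariant measures. Moreover, every ergodic automorphism of a nonatomic standard probability space is isomorphic to the unique nonatomic invariant measure of some mixing CAM $\Z$-system.
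\end{corollary}

\begin{corollary}
\label{cor:general}
Let $G$ be a countably infinite residually finite group.
\begin{enumerate}
\item\label{item:universal} There is a single mixing CAM $G$-system $X$ such that every essentially free measure preserving action of $G$ on a standard probability space is isomorphic to $(X,\lambda)$ for some $\lambda\in\CM(X)$. This system is not expansive.
\item\label{item:entropy} If $G$ is amenable, then every $h\in[0,\infty]$ is the topological entropy of a mixing CAM $G$-system, which is a subshift when $h<\infty$.
\item\label{item:simplex} If $G$ is amenable, then every metrizable Choquet simplex is affinely homeomorphic to $\Mna(X)$ for some mixing CAM $G$-subshift $X$.
\end{enumerate}
\end{corollary}

Part~\eqref{item:universal} extends Salo's nonexpansive examples to all countable residually finite groups, and part~\eqref{item:entropy} answers, for amenable groups, the question in~\cite{CKS} about the possible entropies. For $G=\Z$, Downarowicz and Ye~\cite{DY} had already obtained positive entropy systems in which each point is transitive or periodic, by perturbing minimal systems.

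Theorem~\ref{th:model} is a CAM counterpart of known theorems on minimal models. Minimal models preserving the whole simplex of measures were built by Downarowicz~\cite{downarowicz} for $\Z$, by Frej and Huczek~\cite{FH} for free actions of amenable groups, and by Cortez and G\'omez~\cite{CG} for minimal extensions of odometers of residually finite groups. Weiss~\cite{weiss} gave minimal models for free measure preserving actions of all countable groups. From this line of work we take the strategy of overwriting a sparse set of coordinates, located by markers as in Krieger~\cite{krieger}. From~\cite{CKS} we take the idea of stamping in a word that contains all earlier words, and then repeating it periodically to create a new finite orbit.

The main difficulty is to avoid creating new measures. A CAM system contains arbitrarily large patches of each of its periodic points. In a nonamenable group the boundary of such a patch is comparable to its volume, and limits of boundaries could carry invariant measures. In Section~\ref{sec:cutting} we construct, in every countably infinite group, a family of shapes for which this does not happen. These shapes also carry marks that make their boundaries locally visible, and this replaces finite generation. Section~\ref{sec:prelim} contains the notation, Theorem~\ref{th:model} is proved in Section~\ref{sec:construction}, and the other results are derived in Section~\ref{sec:consequences}. Some questions are collected in Section~\ref{sec:further}.

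\section{Preliminaries}
\label{sec:prelim}

\subsection{General definitions and notation}
Throughout, $G$ is a countably infinite group with identity $e$. Residual finiteness is not used before Section~\ref{sec:construction}. A {\em $G$-system} is a compact metrizable space on which $G$ acts by homeomorphisms. It is {\em free} if all stabilizers are trivial, and {\em (topologically) mixing} if for all nonempty open sets $U,V$ we have $U\cap gV\neq\emptyset$ for all but finitely many $g$. All measures are Borel probability measures, with the weak* topology.

Fix a left-invariant integer-valued metric $d$ on $G$ with finite balls, for example a word metric in which the generators have weights tending to infinity. Write $|g|=d(e,g)$, $B_r=\{g:|g|\leq r\}$, and $B(g,r)=gB_r$. A subset of $G$ is {\em $\ell$-separated} if its distinct elements are at distance greater than $\ell$. For a subset $U$ and a point $z$ of a $G$-system, set
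\[
D(z,U)=\{g\in G: g^{-1}z\in U\}.
\]
We say that $U$ is {\em $\ell$-separated} if $U\cap gU=\emptyset$ for all $g\in B_\ell\setminus\{e\}$. In this case every $D(z,U)$ is $\ell$-separated.

To treat subshifts and general zero-dimensional systems together, we let the {\em alphabet} $\CA$ be a compact zero-dimensional space containing two distinguished letters $0$ and $1$. It is equipped with an ultrametric $\rho\leq 1$ such that $\rho(0,\alpha)=1$ for all $\alpha\neq0$, and when $\CA$ is finite we take the discrete metric. The group acts on $\CA^G$ by $(gx)(h)=x(g^{-1}h)$. We write $\zero$ for the constant configuration $0$ and set $\supp x=\{g:x(g)\neq0\}$.

For $r\geq1$, the relation ``$\rho(x(h),x'(h))<1/r$ for all $h\in B_r$'' partitions $\CA^G$ into finitely many clopen sets, which we call {\em $r$-patterns}. For a finite alphabet these are the usual cylinder sets over $B_r$. In every case the patterns form a base for the topology, and an $r$-pattern determines which coordinates in $B_r$ are $0$. We say that $x$ {\em shows} the pattern $w$ at $g$ if $g^{-1}x\in w$. Let $\CL_r(x)$ be the set of $r$-patterns shown somewhere by $x$. For a closed invariant set $Z\subset \CA^G$, define
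\[
\CL_r(Z)=\bigcup_{x\in Z}\CL_r(x)\quad\text{ and }\quad [Z]_r=\{x\in\CA^G:\CL_r(x)\subset\CL_r(Z)\}.
\]
The sets $[Z]_r$ are closed and invariant, and they decrease to $Z$ as $r\to\infty$.

Configurations with disjoint supports can be superimposed, and we write this as a sum. If finitely many finitely supported configurations $b_i$ have supports at mutual distance greater than $2r$, then a ball of radius $r$ meets at most one of the supports, and so
\begin{equation}
\label{eq:sum}
\CL_r\Bigl(\sum_i b_i\Bigr)=\bigcup_i\CL_r(b_i).
\end{equation}

\subsection{Nearly free systems}
In the notation above, $Y$ is nearly free if for every $\ell$ it has an $\ell$-separated clopen subset $U$ with $Y\setminus GU$ finite. The next lemma is the standard marker argument (see~\cite{krieger}).

\begin{lemma}
\label{lemma:nearly-free}
Every free zero-dimensional $G$-system is nearly free, and so is every $\Z$-subshift.
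\end{lemma}
\begin{proof}
Given $\ell$-separated clopen sets $V_1,\dots,V_n$, set $U_1=V_1$ and $U_{i+1}=U_i\cup(V_{i+1}\setminus B_\ell U_i)$. Then $U_n$ is clopen and $\ell$-separated, and it meets every orbit that meets some $V_i$. A free zero-dimensional system is covered by finitely many $\ell$-separated clopen sets, which proves the first statement.

For a $\Z$-subshift, with the usual metric on $\Z$, let the $V_i$ be the cylinder sets of the words on $[-\ell,\ell]$ that have no period in $\{1,\dots,\ell\}$. These sets are $\ell$-separated. If the orbit of $y$ misses all of them, then every subword of $y$ of length $2\ell+1$ has a period at most $\ell$. Two consecutive such subwords overlap in $2\ell$ letters, and so they have the same least period by the Fine--Wilf Theorem. Hence $y$ has period at most $\ell$, and there are only finitely many such points.
\end{proof}

\subsection{Admissible measures}
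For nonamenable groups, invariant measures need not lift through factor maps, and so we work with a larger class. Fix a symmetric probability measure $\nu$ on $G$ with full support, and define $Tf(g)=\sum_s\nu(s)f(gs)$. If $G$ is nonamenable, then by Kesten's Theorem~\cite{kesten, day} the norm $\kappa$ of $T$ on $\ell^2(G)$ satisfies $\kappa<1$.

\begin{definition}
If $G$ is amenable, a measure on a $G$-system is {\em admissible} if it is invariant. If $G$ is nonamenable, a measure $\mu$ is {\em admissible} if it is stationary, meaning that $\mu=\sum_g\nu(g)\,g_*\mu$.
\end{definition}

Invariant measures are admissible. Admissibility is preserved by equivariant continuous maps, and by normalized restriction to an invariant set of positive measure. An admissible measure lifts to an admissible measure through any factor map: apply amenability, or the Markov--Kakutani Theorem, to the compact convex set of all its lifts. In particular, every nonempty $G$-system has an admissible measure.

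\begin{lemma}
\label{lemma:sparse}
The following hold for every admissible measure $\mu$ on every $G$-system $Z$, and for Borel sets $U\subset Z$.
\begin{enumerate}
\item\label{item:two} If $|D(z,U)|\leq2$ for all $z\in Z$, then $\mu(U)=0$.
\item\label{item:sep} Given a finite set $K\subset G$ and $\eta>0$, there is $\ell$, depending only on $K$ and $\eta$, such that $\mu(K^{-1}U)<\eta$ whenever $U$ is $\ell$-separated.
\end{enumerate}
\end{lemma}
\begin{proof}
For every $\varepsilon>0$, there is a probability measure $\xi$ on $G$ with $\max_g\xi(g)<\varepsilon$ such that
\[
\mu(V)=\sum_g\xi(g)\mu(gV)=\int\xi(D(z,V))\,d\mu(z)
\]
for all admissible $\mu$ and all Borel sets $V$. Namely, in the amenable case take the uniform measure on a large finite set, and otherwise take a high convolution power of $\nu$, using that $\nu^{*m}(g)\leq\kappa^m$. This gives~\eqref{item:two}.

For~\eqref{item:sep}, we can assume $K\neq\emptyset$. Take $\varepsilon=\eta/(2|K|)$, a finite set $F$ with $\xi(F)>1-\eta/2$, and $\ell$ at least the diameter of $FK^{-1}$. At most one point of $D(z,U)$ lies in $FK^{-1}$, and so the set $D(z,K^{-1}U)=D(z,U)K$ has at most $|K|$ points in $F$. Its $\xi$-measure is therefore less than $\eta$.
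\end{proof}

\section{Cutting configurations}
\label{sec:cutting}

\subsection{Shapes with negligible boundary}
We write $\zero$ and $\one$ for the constant points of $\{0,1\}^G$ and of $\{0,1,*\}^G$. The nonamenable case of the next proposition uses a closure operation in the style of bootstrap percolation (compare~\cite{BPP}).

\begin{proposition}
\label{prop:shapes}
There is a subshift $\Omega_0\subset\{0,1\}^G$ such that every admissible measure on $\Omega_0$ is carried by $\{\zero,\one\}$, and every finite set $K\subset G$ is contained in a finite set $F$ with $1_F\in\Omega_0$.
\end{proposition}
\begin{proof}
First suppose that $G$ is amenable. For $\omega\in\{0,1\}^G$ and $W\subset G$, set
\[
\per_W(\omega)=\sum_s\nu(s)\,\bigl|\{g: g\in W,\ gs\in W,\ \omega(g)\neq\omega(gs)\}\bigr|.
\]
For a finite set $F$, write $\per(F)=\per_G(1_F)$, which is at most $2|F|$. Define the subshift
\[
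\Omega_0=\{\omega:\per_W(\omega)\leq\per(W)+1\text{ for every finite }W\subset G\}.
\]
Given $K$, choose a finite set $F\supset K$ whose perimeter $\per(F)$ is within $1$ of the infimum over all finite sets containing $K$. Let $W$ be finite. Sorting the pairs $(g,gs)$ by how many of their entries lie in $W$ gives
\[
\per(F)-1\leq\per(F\cup W)\leq\per(F)-\per_W(1_F)+\per(W),
\]
and so $1_F\in\Omega_0$. Now let $\mu$ be an invariant measure on $\Omega_0$ and let $(W_i)$ be a right F{\o}lner sequence. For each $s\in G$, integrating the defining inequality gives
\[
\nu(s)\,|W_i\cap W_is^{-1}|\;\mu\{\omega:\omega(e)\neq\omega(s)\}\leq\per(W_i)+1.
\]
By dominated convergence the right side is $o(|W_i|)$. Hence $\omega(e)=\omega(s)$ almost surely, for every $s$.

Next suppose that $G$ is nonamenable. Set $\beta=\sqrt{2/(1-\kappa)}$ and define the subshift
\[
\Omega_0=\{\omega: T^m\omega(g)\leq\beta\kappa^{m/2}\text{ whenever }\omega(g)=0\text{ and }m\geq1\}.
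\]
For a finite set $F$, let $F^+$ be the set of $g$ such that $T^m1_F(g)>\beta\kappa^{m/2}$ for some $m\geq1$. By Chebyshev's inequality,
\[
|F^+|\leq\sum_{m\geq1}\frac{\kappa^{2m}|F|}{\beta^2\kappa^m}\leq\frac{|F|}{2}.
\]
Given $K$, set $F_0=K$ and $F_{i+1}=K\cup F_i^+$. These sets increase and have at most $2|K|$ elements. They therefore stabilize at a set $F\supset K$ with $F^+\subset F$, and this means that $1_F\in\Omega_0$.

Let $\mu$ be a stationary measure on $\Omega_0$. The operator $\widetilde Tf(\omega)=\sum_s\nu(s)f(s^{-1}\omega)$ preserves integrals and is a contraction of $L^1(\mu)$. For $f(\omega)=\omega(e)$ we have $\widetilde T^mf(\omega)=T^m\omega(e)$, and so $\widetilde T^mf\leq f+\beta\kappa^{m/2}$ on $\Omega_0$. Since $\widetilde T^mf$ and $f$ have the same integral, it follows that $\|\widetilde T^mf-f\|_1\leq2\beta\kappa^{m/2}\to0$. Hence $\widetilde Tf=f$, meaning that $\omega(e)=\sum_s\nu(s)\omega(s)$ almost surely. As $\nu$ has full support, almost every $\omega$ is constant.
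\end{proof}

\subsection{Stencils}
If $G$ is not finitely generated, a nonconstant point of $\Omega_0$ may be constant on every ball of a given radius. We repair this with a third symbol $*$, called a {\em star}. For $F\subset G$ with $|F|\leq2$, let $\chi_F$ be the configuration equal to $*$ on $F$ and to $0$ elsewhere.

\begin{proposition}
\label{prop:stencils}
There is a subshift $\Omega\subset\{0,1,*\}^G$, containing $\zero$, $\one$, and every $\chi_F$, with the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S:large} For every $r$, some point of $\Omega$ equals $1$ on $B_r$ and $0$ off a finite set, and some point of $\Omega$ equals $0$ on $B_r$ and $1$ off a finite set.
\item\label{S:star} Every point of $\Omega\setminus\{\zero,\one\}$ has a star.
\item\label{S:null} Every admissible measure on $\Omega$ is carried by $\{\zero,\one\}$.
\item\label{S:room} For every $r$ there is $r'$ such that for all $\omega\in\Omega$ and $g\in G$, there is $h\in B(g,r')$ with $\omega\equiv0$ on $B(h,r)$ or $\omega\equiv1$ on $B(h,r)$.
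\end{enumerate}
\end{proposition}
\begin{proof}
Let $F$ be finite with $1_F\in\Omega_0$, and set $\partial_jF=\{g\in F:B(g,j)\not\subset F\}$. For $j=1,2,\dots$ in turn, choose $\Sigma_j\subset\partial_jF$ maximal among the $j$-separated sets lying at distance greater than $j$ from $\Sigma_1\cup\dots\cup\Sigma_{j-1}$. Let $\omega_F$ equal $*$ on $\bigcup_j\Sigma_j$, equal $1$ on the rest of $F$, and equal $0$ off $F$. For all $j\geq1$, the configuration $\omega=\omega_F$ satisfies:
\begin{enumerate}[label=(\alph*)]
\item\label{item:a} if $\omega(g)\neq0$ and $\omega$ has a $0$ in $B(g,j)$, then it has a star in $B(g,j)$;
\item\label{item:b} if $\omega$ has stars at $g\neq g'$ and no $0$ in $B(g,j)\cup B(g',j)$, then $d(g,g')>j$.
\end{enumerate}
Property~\ref{item:a} is the maximality of $\Sigma_j$. In~\ref{item:b}, the points $g,g'$ lie outside $\partial_jF$, and so both lie in $\bigcup_{i>j}\Sigma_i$, which is $j$-separated. Both properties are closed and invariant, and so they hold throughout the subshift $\Omega_1$ generated by all the $\omega_F$. Let $\Omega$ be the union of three subshifts: $\Omega_1$, its image under the exchange of $0$ and $1$, and the set of all $\chi_F$.

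Given $r$, choose $g$ with $B_r\cap gB_r=\emptyset$ and let $j$ be the diameter of $W=B_r\cup gB_r$. Take $F\supset WB_j$. By~\ref{item:b}, $\omega_F$ has at most one star in $W$, and so it equals $1$ throughout $B_r$ or throughout $gB_r$. This gives~\ref{S:large}. Property~\ref{S:star} follows from~\ref{item:a}.

By Lemma~\ref{lemma:sparse}\eqref{item:two}, the configurations with exactly one or two stars form a null set for every admissible measure. Thus for~\ref{S:null} it suffices to consider a measure on $\Omega_1$. Replacing each star by $1$ maps $\Omega_1$ into $\Omega_0$, and so by Proposition~\ref{prop:shapes} almost every $\omega$ either is $\zero$ or contains no $0$. In the second case, $\omega$ has at most one star by~\ref{item:b}, and hence almost surely it has none.

If~\ref{S:room} fails for some $r$, then by compactness there is a point of $\Omega$ that is not identically $0$ or identically $1$ on any ball of radius $r$. Its orbit closure misses $\{\zero,\one\}$ and carries an admissible measure, contradicting~\ref{S:null}.
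\end{proof}

We fix such an $\Omega$ and call its points {\em stencils}. Let $\Omf$ be the set of stencils that agree with $\zero$ or with $\one$ off a finite set.

\subsection{Envelopes}
Let $c,x\in\CA^G$, $\omega\in\Omega$, and $k\geq0$. We say that $x$ is a {\em $k$-cut of $c$ along $\omega$} if for all $g\in G$,
\[
\omega\equiv1\text{ on }B(g,k)\ \Longrightarrow\ x(g)=c(g),\qquad
\omega\equiv0\text{ on }B(g,k)\ \Longrightarrow\ x(g)=0.
\]
This is a closed and invariant condition on the triple $(c,\omega,x)$.

\begin{definition}
Let $C\subset\CA^G$ be closed and invariant, with $\zero\in C$. A closed invariant set $Z\subset\CA^G$ is a {\em $k$-envelope} of $C$ if both of the following hold:
\begin{enumerate}[label=(E\arabic*)]
\item\label{E:exist} for every $c\in C$ and $\omega\in\Omf$, the set $Z$ contains a $k$-cut of $c$ along $\omega$;
\item\label{E:dense} the points of $Z$ that are $k$-cuts of some $c\in C$ along some $\omega\in\Omf$ are dense in $Z$.
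\end{enumerate}
\end{definition}

Taking $\omega=\one$ shows that $C\subset Z$.

\begin{lemma}
\label{lemma:envelope}
Let $Z$ be a $k$-envelope of $C$ and let $r\geq1$.
\begin{enumerate}
\item\label{item:carried} Every admissible measure on $Z$ is carried by $C$.
\item\label{item:hole} There is $r'\geq r$ such that for every $c\in C$, some point of $Z$ vanishes on $B_r$ and agrees with $c$ off $B_{r'}$.
\item\label{item:island} There is a finitely supported $b\in\CA^G$ with $\CL_r(b)=\CL_r(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The triples $(c,\omega,x)\in C\times\Omega\times Z$ in which $x$ is a $k$-cut of $c$ along $\omega$ form a $G$-system, which projects onto $Z$ by~\ref{E:dense}. Lift an admissible measure on $Z$ to this system. By~\ref{S:null}, almost surely $\omega\in\{\zero,\one\}$, and then $x\in\{\zero,c\}\subset C$. This proves~\eqref{item:carried}.

For~\eqref{item:hole}, apply~\ref{E:exist} to a fixed stencil that equals $0$ on $B_{r+k}$ and $1$ off a finite set.

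For~\eqref{item:island}, by~\eqref{eq:sum} it suffices to find, for each $w\in\CL_r(Z)$, a finitely supported point of $[Z]_r$ that shows $w$. By~\ref{E:dense}, the pattern $w$ is shown at $e$ by a point $x\in Z$ that is a $k$-cut of some $c\in C$ along some $\omega\in\Omf$. If $\omega$ is $0$ off a finite set, then $x$ is finitely supported and we are done. Otherwise $x$ agrees with $c$ off $B_j$ for some $j\geq r$. By~\ref{S:large} and~\ref{E:exist}, there is a finitely supported $\tilde x\in Z$ that agrees with $c$ on $B_{j+2r}$. The configuration equal to $x$ on $B_j$ and to $\tilde x$ elsewhere agrees with $x$ on all of $B_{j+2r}$. Thus on each ball of radius $r$ it agrees with $x$ or with $\tilde x$, and so it has the required properties.
\end{proof}

\section{Existence of CAM models}
\label{sec:construction}

\subsection{Setting notation}
In this section $G$ is residually finite and $Y$ is as in Theorem~\ref{th:model}. We start with an equivariant embedding $\varphi_0\colon Y\to\CA^G$ whose image omits $\zero$.
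\begin{itemize}
\item In the {\em symbolic case}, $Y$ is a subshift on a finite alphabet $\CA$ that omits a constant configuration. We name the letters so that this configuration is $\zero$, and let $\varphi_0$ be the inclusion.
\item In the {\em general case}, we set $\CA=Y\sqcup\{0,1\}$ and $\varphi_0(y)(g)=g^{-1}y$.
\end{itemize}
A nonempty finite set $F\subset G$ is {\em rigid} if $gF=F$ only for $g=e$.

\begin{definition}
A {\em level} is a tuple $(\psi,P,Z,k,a)$ in which
\begin{itemize}
\item $\psi\colon Y\to\CA^G$ is continuous and equivariant, with $\zero\notin\psi(Y)$;
\item $P\subset\CA^G$ is a finite invariant set containing $\zero$;
\item $Z$ is a $k$-envelope of $\psi(Y)\cup P$;
\item $a\in Z$ has finite rigid support.
\end{itemize}
\end{definition}

Level $0$ is $(\varphi_0,P_0,X_0,0,a_0)$, where $P_0=\{\zero\}$, the set $X_0$ is the closure of the set of all $0$-cuts of points of $\varphi_0(Y)\cup P_0$ along stencils in $\Omf$, and $a_0$ equals $1$ at $e$ and $0$ elsewhere. Note that $a_0$ is a $0$-cut of $\zero$ along $\chi_{\{e\}}$.

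\subsection{Passing from one level to the next}

\begin{proposition}
\label{prop:step}
Let $(\psi,P,Z,k,a)$ be a level, let $r\geq1$, and let $\eta>0$. There is a level $(\psi',P',Z',k',a')$, with $k'\geq\max\{k,r\}$, satisfying the following.
\begin{enumerate}[label=(\roman*)]
\item\label{P:lang} $\CL_r(Z')=\CL_r(Z)$.
\item\label{P:per} $P'=P\cup Gp$, where $\CL_r(p)=\CL_r(Z)$, no element of $B_r\setminus\{e\}$ fixes $p$, and the uniform measure on $Gp$ gives mass less than $\eta$ to $\{x:x(e)\neq0\}$.
\item\label{P:code} There is a clopen set $E\subset Y$, of mass less than $\eta$ for every admissible measure, such that $\psi'(y)(e)=\psi(y)(e)$ for $y\notin E$. If $\CA$ is finite and $\psi$ is injective, then $\psi'$ is injective.
\item\label{P:Q} There is a finite invariant set $Q\subset Z$ such that $\CL_r(x)=\CL_r(Z)$ for all $x\in Z'\setminus Q$.
\item\label{P:mix} For all $w,w'\in\CL_r(Z)$ and all but finitely many $g$, the set $Z'$ contains a $k'$-cut of $\zero$ along $\chi_{\{e,g\}}$ that shows $w$ at $e$ and $w'$ at $g$.
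\item\label{P:keep} If $x\in Z$ is a $k$-cut of $\zero$ along $\chi_{\{e,g\}}$, then $Z'$ contains a $k'$-cut of $\zero$ along $\chi_{\{e,g\}}$ that agrees with $x$ on $B_k\cup B(g,k)$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this subsection. Write $C=\psi(Y)\cup P$.

\subsubsection{The configuration $a'$}
We construct a configuration $a'$ with finite rigid support such that
\begin{equation}
\label{eq:aprime}
\CL_r(a')=\CL_r(Z)\quad\text{ and }\quad a'\notin Z.
\end{equation}
Let $b$ be given by Lemma~\ref{lemma:envelope}\eqref{item:island}. Since $a\in Z$, we have $b\neq\zero$. The set $C\setminus\{\zero\}$ is compact and invariant, and so there is $j$ such that none of its points vanishes on a ball of radius $j$. Fix a ball of radius $j$ that misses $\supp b$. By residual finiteness, there is a finite index subgroup $\Lambda$ such that the sets $\gamma\supp b$, for $\gamma\in\Lambda$, all miss this ball and are at mutual distance greater than $2r$. Indeed, these conditions only exclude finitely many nonidentity elements from $\Lambda$.

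The configuration $q=\sum_{\gamma\in\Lambda}\gamma b$ is not in $C$, and its orbit is finite. By Lemma~\ref{lemma:envelope}\eqref{item:carried}, it follows that $q\notin Z$. Hence there is a finite set $F$ such that no point of $Z$ agrees with $q$ on $F$. Let $b'$ be a finite partial sum of $q$ that agrees with $q$ on $F$ and satisfies $|\supp b'|>|\supp a|$. Let $\delta$ be the maximum of $2r$ and the diameters of $\supp b'$ and $\supp a$. Choose $t\in G$ such that $t\supp a$ misses $F$ and is at distance greater than $\delta$ from $\supp b'$, and set
\[
a'=b'+ta.
\]
Then~\eqref{eq:aprime} follows from~\eqref{eq:sum} and the choice of $F$. On $\supp a'$, being within distance $\delta$ is an equivalence relation with the two classes $\supp b'$ and $t\supp a$, and these have different sizes. A left translation preserving $\supp a'$ therefore preserves $t\supp a$, which is rigid. Thus $\supp a'$ is rigid.

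Choose $R\geq r$ so large that $\supp a'\subset B_R$, that $a'$ shows each element of $\CL_r(Z)$ at some point of $B_{R-r}$, and that the $R$-pattern $u$ shown by $a'$ at $e$ is not in $\CL_R(Z)$. In particular,
\begin{equation}
\label{eq:u}
\text{if $x\in[Z]_r$ shows $u$ somewhere, then $\CL_r(x)=\CL_r(Z)$.}
\end{equation}

\subsubsection{Stamping}
By Lemma~\ref{lemma:envelope}\eqref{item:hole}, there is $R_1\geq3R$ such that for each $c\in C$, some point of $Z$ vanishes on $B_{3R}$ and agrees with $c$ off $B_{R_1}$. Set $R_2=R_1+2R$ and list $\CL_{R_2}(C)=\{w_1,\dots,w_J\}$. For each $i$, fix $c_i\in C\cap w_i$, and fix $v_i\in Z$ that vanishes on $B_{3R}$ and agrees with $c_i$ off $B_{R_1}$.

We call $s\in G$ a {\em site of type $i$} for $x\in Z$ if $x$ shows $w_i$ at $s$. If $x\in C$, then every element of $G$ is a site. Given a $2R_2$-separated set $S$ of sites for $x$, define $x^S$ as follows: for each $s\in S$, of type $i$ say, replace $x$ on $B(s,R_1)$ by $s(v_i+a')$. This operation is equivariant, meaning that $(gx)^{gS}=g(x^S)$.

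\begin{lemma}
\label{lemma:stamp}
We have $x^S\in[Z]_r$, and $x^S$ shows $u$ exactly at the points of $S$.
\end{lemma}
\begin{proof}
Define $x^\circ$ in the same way as $x^S$, but with $sv_i$ in place of $s(v_i+a')$. If $s\in S$ has type $i$, then at each coordinate of $B(s,R_2)$ the configurations $x^\circ$ and $sv_i$ are at distance less than $1/R_2$. A ball of radius $R$ either misses every $B(s,R_1)$ or lies inside some $B(s,R_2)$. Since $x$ and the $v_i$ belong to $Z$, it follows that $x^\circ\in[Z]_R$.

Now $x^S=x^\circ+\sum_{s\in S}sa'$, and $x^S$ agrees with $sa'$ on $B(s,3R)$. In particular, $x^S$ shows $u$ at each $s\in S$. Let $g\in G$. If $B(g,R)$ misses every set $s\supp a'$, then $x^S=x^\circ$ on $B(g,R)$. In this case the $R$-pattern at $g$ lies in $\CL_R(Z)$, and so it is not $u$. Otherwise $B(g,R)\subset B(s,3R)$ for some $s\in S$, and $x^S=sa'$ on $B(g,R)$. The $r$-pattern at $g$ then lies in $\CL_r(a')=\CL_r(Z)$. If moreover $x^S$ shows $u$ at $g$, then $g\supp a'\subset s\supp a'$. These sets have the same size, and so $g=s$ by rigidity.
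\end{proof}

\subsubsection{The new periodic orbit}
Choose a finite index subgroup $\Gamma$ with $\Gamma\cap B_{2R_2}=\{e\}$ and $[G:\Gamma]>|B_{R_1}|/\eta$. Set $p=\zero^\Gamma$ and $P'=P\cup Gp$. The point $p$ is fixed by $\Gamma$ and shows $u$ exactly on $\Gamma$, and so its stabilizer is $\Gamma$. Its support lies in $\Gamma B_{R_1}$. Together with~\eqref{eq:u}, this gives~\ref{P:per}.

\subsubsection{The map $\psi'$}
Stamping erases part of $\psi(y)$. We record what is erased in the number of stamps that are used.

Set $I=J^2$, choose distinct $t_1,\dots,t_I\in G$ forming a $2R_2$-separated set, and let $\tau=\max_j|t_j|$ and $K=\bigcup_jt_jB_{R_1}$. Let $\ell\geq4\tau+2R_2$ be large enough for Lemma~\ref{lemma:sparse}\eqref{item:sep} to apply to $K$ and $\eta$. Since $Y$ is nearly free, it has an $\ell$-separated clopen subset $U$ with $Y\setminus GU$ finite.

Let $y\in Y$ and $m\in D(y,U)$. Among the $J^2$ sites $mt_1,\dots,mt_I$ for $\psi(y)$, some type occurs at least $J$ times. Let $i$ be the least such type, and let the {\em cluster} of $m$ consist of the first $i$ sites of type $i$ in this list. Let $S(y)$ be the union of the clusters. Points in the same cluster are within distance $2\tau$, and points in different clusters are at distance greater than $2\tau+2R_2$. Thus $S(y)$ is $2R_2$-separated, and we define
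\[
\psi'(y)=\psi(y)^{S(y)}.
\]
This map is equivariant. It is continuous because $U$ and all patterns are clopen. If $y\in GU$, then $\psi'(y)$ shows $u$, and otherwise $\psi'(y)=\psi(y)$. In particular, $\zero\notin\psi'(Y)$.

The configurations $\psi'(y)$ and $\psi(y)$ agree off $D(y,U)K$, and so the first statement of~\ref{P:code} holds with $E=K^{-1}U$. Suppose that $\CA$ is finite. By Lemma~\ref{lemma:stamp}, $\psi'(y)$ determines $S(y)$, and distances determine the partition of $S(y)$ into clusters. The size of a cluster is the type of its sites, and the type of a site $s$ determines $\psi(y)$ on $B(s,R_1)$. Hence $\psi'(y)$ determines $\psi(y)$, which completes the proof of~\ref{P:code}.

\subsubsection{The envelope $Z'$}
Set $C'=\psi'(Y)\cup P'$. Call $g$ {\em clear} for a stencil $\omega$ if $\omega\equiv0$ on $B(g,R_2+k)$ or $\omega\equiv1$ on $B(g,R_2+k)$. By~\ref{S:room}, there is $R_3$ such that for every stencil, each element of $G$ is within distance $R_3$ of a clear point. Set
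\[
k'=k+2R_2+R_3.
\]
Call a triple $(c',\omega,x')\in C'\times\Omega\times[Z]_r$ {\em good} if $x'$ is a $k'$-cut of $c'$ along $\omega$ and each star of $\omega$ is within distance $k'$ of a point at which $x'$ shows $u$. The good triples form a compact invariant set. Let $Z'$ be the closure of the set of $x'$ that occur in a good triple with $\omega\in\Omf$. Then $Z'\subset[Z]_r$, and~\ref{E:dense} holds by definition.

We check~\ref{E:exist}. Let $c'\in C'$ and $\omega\in\Omf$. By construction, $c'=c^S$ for some $c\in C$ and some $2R_2$-separated set $S$, where for $c'\in P$ we take $c=c'$ and $S=\emptyset$. Let $x\in Z$ be any $k$-cut of $c$ along $\omega$. If $s$ is clear, then $x$ agrees with $c$ or with $\zero$ on $B(s,R_2)$, and so $s$ is a site for $x$. Set
\[
S_1=\{s\in S:\omega\equiv1\text{ on }B(s,R_2+k)\}.
\]
Enlarge $S_1$ by adding clear points that lie within distance $R_3$ of a star, to obtain a set $S_2$ that is maximal subject to being $2R_2$-separated. Set $x'=x^{S_2}$. We claim that $(c',\omega,x')$ is good.

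By maximality, each star is within distance $R_3+2R_2$ of $S_2$. By Lemma~\ref{lemma:stamp}, it remains to check that $x'$ is a $k'$-cut of $c'$. Suppose that $\omega\equiv1$ on $B(g,k')$. Then $B(g,R_1)$ contains no added point, and each point of $S\cap B(g,R_1)$ lies in $S_1$. Thus $S_2$ and $S$ have the same intersection with $B(g,R_1)$. Moreover $x=c$ on $B(g,R_1+R_2)$, and so a site in $B(g,R_1)$ has the same type for $x$ as for $c$. Therefore $x'(g)=c^S(g)=c'(g)$. If instead $\omega\equiv0$ on $B(g,k')$, then $S_2$ misses $B(g,R_1)$ and $x'(g)=x(g)=0$. This proves the claim, and so $Z'$ is a $k'$-envelope of $C'$.

The triple $(\zero,\chi_{\{e\}},a')$ is good. Hence $a'\in Z'$, and $(\psi',P',Z',k',a')$ is a level. Property~\ref{P:lang} follows from~\eqref{eq:aprime} and $a'\in Z'\subset[Z]_r$.

For~\ref{P:Q}, set $Q=P\cup\psi(Y\setminus GU)$. This is a finite invariant subset of $Z$, and every point of $C'\setminus Q$ shows $u$. By compactness, each $x\in Z'$ occurs in a good triple $(c',\omega,x)$ with $\omega\in\Omega$. If $\omega$ has a star, then $x$ shows $u$. If not, then $\omega\in\{\zero,\one\}$ by~\ref{S:star}, and so $x\in C'$. Thus every point of $Z'\setminus Q$ shows $u$, and we apply~\eqref{eq:u}.

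For~\ref{P:mix}, choose $h,h'\in B_{R-r}$ such that $a'$ shows $w$ at $h$ and $w'$ at $h'$. For $|g|>6R$, set $x'=h^{-1}a'+g(h')^{-1}a'$. The two summands are supported in $B_{2R}$ and in $B(g,2R)$, respectively, and so $x'\in[Z]_r$ by~\eqref{eq:sum}. It shows $w$ at $e$ and $w'$ at $g$, and it shows $u$ at $h^{-1}$ and at $g(h')^{-1}$. Since $k'\geq2R$, the triple $(\zero,\chi_{\{e,g\}},x')$ is good.

For~\ref{P:keep}, apply the construction used for~\ref{E:exist} with $c'=c=\zero$, $\omega=\chi_{\{e,g\}}$, and the given $x$. The points of $S_2$ are at distance greater than $R_2+k$ from both stars, and so stamping does not change $x$ on $B_k\cup B(g,k)$. This completes the proof of Proposition~\ref{prop:step}.\qed

\subsection{Construction of the system $X$}
Fix a metric on $Y$. On the measures on $\CA^G$, fix a metric $\sum_i2^{-i}|\int f_i\,d\lambda-\int f_i\,d\lambda'|$, with $(f_i)$ dense in the unit ball of the continuous functions.

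Starting from level $0$, we define levels $(\varphi_n,P_n,X_n,k_n,a_n)$ with $\varphi_n$ injective. Level $n+1$ is obtained by applying Proposition~\ref{prop:step} to level $n$, with parameters $r_n$ and $\eta_n$ chosen below and with $(r_n)$ strictly increasing. Write $p_{n+1}$, $E_n$, and $Q_n$ for the objects $p$, $E$, and $Q$ produced at this step. By~\ref{P:lang},
\begin{equation}
\label{eq:stable}
\CL_{r_j}(X_n)=\CL_{r_j}(X_j)\quad\text{ for }n\geq j.
\end{equation}
We also have the following, for all $j<n$ and $w\in\CL_{r_j}(X_j)$:
\begin{equation}
\label{eq:omit}
\text{every point of $X_n$ that does not show $w$ lies in $Q_j$.}
\end{equation}
For $n=j+1$, this is~\ref{P:Q}. If $n>j$ and $x\in X_{n+1}$ does not show $w$, then $\CL_{r_n}(x)\neq\CL_{r_n}(X_n)$ by~\eqref{eq:stable}. Hence $x\in Q_n\subset X_n$, and~\eqref{eq:omit} follows by induction.

Once level $n$ is defined, choose $r_n$ larger than its predecessors and so large that:
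\begin{enumerate}[label=(R\arabic*)]
\item\label{R:meas} every invariant measure on $[X_n]_{r_n}$ is within $1/(n+1)$ of $\CM(X_n)$;
\item\label{R:omit} for all $j<n$ and $w\in\CL_{r_j}(X_j)$, every point of $[X_n]_{r_n}$ that does not show $w$ lies in $[Q_j]_n$.
\end{enumerate}
Condition~\ref{R:meas} can be met by compactness, since $[X_n]_r$ decreases to $X_n$. In~\ref{R:omit} there are finitely many pairs $(j,w)$. For each of them, the points of $[X_n]_r$ that do not show $w$ form a compact invariant set, and by~\eqref{eq:omit} these sets decrease to a subset of $Q_j$. For large $r$, they therefore lie in the open set of points whose $n$-pattern at $e$ belongs to $\CL_n(Q_j)$. By invariance, they then lie in $[Q_j]_n$.

Since $\varphi_n$ is continuous and injective, we can choose $\ell_n$, larger than its predecessors, such that
\begin{equation}
\label{eq:decode}
\text{if $\varphi_n(y)$ and $\varphi_n(y')$ agree on $B_{\ell_n}$, then }\operatorname{dist}(y,y')<\frac1{n+1}.
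\end{equation}
We set $\eta_n=2^{-n-3}/|B_{\ell_n}|$.

To continue the induction, we must check that $\varphi_{n+1}$ is injective. In the symbolic case this is part of~\ref{P:code}. In the general case, the clopen set $E=E_0\cup\dots\cup E_n$ has mass less than $1/4$ for every admissible measure. Suppose that $\varphi_{n+1}(y)=\varphi_{n+1}(y')$, and take an admissible measure on the orbit closure of $(y,y')$ in $Y\times Y$. The open set $(Y\setminus E)^2$ has positive measure, and so it contains $(g^{-1}y,g^{-1}y')$ for some $g$. Then
\[
g^{-1}y=\varphi_0(y)(g)=\varphi_{n+1}(y)(g)=\varphi_{n+1}(y')(g)=\varphi_0(y')(g)=g^{-1}y',
\]
and so $y=y'$.

By~\eqref{eq:stable}, the sets $[X_n]_{r_n}$ decrease. We define
\[
X=\bigcap_{n\geq0}[X_n]_{r_n}.
\]
Any limit point of a sequence $x_n\in X_n$ lies in $X$. In particular, $X$ contains every $P_n$, and so by~\ref{P:per},
\begin{equation}
\label{eq:language}
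\CL_{r_n}(X)=\CL_{r_n}(X_n)=\CL_{r_n}(p_{n+1}).
\end{equation}

\begin{proposition}
\label{prop:CAM}
The system $X$ is a mixing CAM system on a Cantor set.
\end{proposition}
\begin{proof}
Finite orbits are dense by~\eqref{eq:language}. The action is faithful, since by~\ref{P:per} each $g\neq e$ moves $p_{n+1}$ once $r_n\geq|g|$. In particular, $X$ is infinite.

Let $W\subset X$ be a proper closed invariant set. For some $j$, there is $w\in\CL_{r_j}(X)$ that no point of $W$ shows. By~\ref{R:omit}, we have $W\subset[Q_j]_n$ for all $n>j$. Hence $W\subset Q_j$, and $W$ is finite.

Let $w,w'\in\CL_{r_n}(X)$. For all but finitely many $g$, property~\ref{P:mix} gives $x_{n+1}\in X_{n+1}$ that is a $k_{n+1}$-cut of $\zero$ along $\chi_{\{e,g\}}$ and shows $w$ at $e$ and $w'$ at $g$. Applying~\ref{P:keep} repeatedly, we obtain points $x_m\in X_m$, for all $m>n$, that agree with $x_{n+1}$ on $B_{r_n}\cup B(g,r_n)$. A limit point of this sequence lies in $X\cap w\cap gw'$. Thus $X$ is mixing, and hence transitive. Finally, an infinite mixing system has no isolated points, and so $X$ is a Cantor set.
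\end{proof}

\subsection{Invariant measures on the system}
Let $Y_0$ be the set of $y\in Y$ such that for every $g\in G$, the configurations $\varphi_{n+1}(gy)$ and $\varphi_n(gy)$ agree on $B_{\ell_n}$ for all large $n$. This set is Borel and invariant. Since $\sum_n\eta_n|B_{\ell_n}|<\infty$, it has full measure for every $\mu\in\CM(Y)$, by~\ref{P:code} and the Borel--Cantelli Lemma. For $y\in Y_0$, define
\[
\varphi(y)=\lim_{n\to\infty}\varphi_n(y)\in X.
\]
The map $\varphi$ is Borel and equivariant. For each $y\in Y_0$, the configurations $\varphi(y)$ and $\varphi_n(y)$ agree on $B_{\ell_n}$ for all large $n$, and so $\varphi$ is injective by~\eqref{eq:decode}. By the Lusin--Souslin Theorem, $\varphi(Y_0)$ is Borel and $\varphi$ is a Borel isomorphism onto it.

For a finite set $F\subset G$ and $\mu\in\CM(Y)$, the $\mu$-probability that $\varphi(y)$ and $\varphi_n(y)$ differ somewhere on $F$ is at most $|F|\sum_{m\geq n}\eta_m$. Hence
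\begin{equation}
\label{eq:uniform}
(\varphi_n)_*\mu\to\varphi_*\mu\quad\text{ uniformly in }\mu\in\CM(Y).
\end{equation}
Thus $\varphi_*\colon\CM(Y)\to\CM(X)$ is continuous, affine, and injective, and so it is a homeomorphism onto its compact image. Moreover, $\varphi_*\mu$ is nonatomic exactly when $\mu$ is.

Let $\pi_0$ be the point mass at $\zero$, and for $n\geq1$ let $\pi_n$ be the uniform measure on $Gp_n$.

\begin{proposition}
\label{prop:measures}
Every ergodic measure on $X$ belongs to
\[
\CK=\varphi_*\CM(Y)\cup\{\pi_n:n\geq0\}.
\]
\end{proposition}
\begin{proof}
By~\ref{P:per} we have $\pi_n\to\pi_0$, and so $\CK$ is a compact subset of $\CM(X)$. Let $\lambda\in\CM(X)$. By~\ref{R:meas}, it is within $1/(n+1)$ of some $\lambda_n\in\CM(X_n)$. By Lemma~\ref{lemma:envelope}\eqref{item:carried}, the measure $\lambda_n$ is carried by $\varphi_n(Y)\cup P_n$. Since $\varphi_n$ is an embedding, $\lambda_n$ lies in the convex hull of $(\varphi_n)_*\CM(Y)\cup\{\pi_0,\dots,\pi_n\}$. By~\eqref{eq:uniform}, the distance from $\lambda_n$ to the convex hull of $\CK$ tends to zero. Therefore $\CM(X)$ is the closed convex hull of the compact set $\CK$. By Milman's Theorem~\cite[Proposition 1.5]{phelps}, its extreme points lie in $\CK$.
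\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:model}]
By Proposition~\ref{prop:CAM} and the discussion above, it only remains to show that each $\lambda\in\Mna(X)$ is in the image of $\varphi_*$. The ergodic decomposition of $\lambda$ gives no weight to any of the countably many atomic measures $\pi_n$. By Proposition~\ref{prop:measures}, it follows that $\lambda(\varphi(Y_0))=1$. Then $\mu=(\varphi^{-1})_*\lambda$ is a nonatomic invariant measure on $Y$ with $\varphi_*\mu=\lambda$. In the symbolic case, $X$ is by construction a subshift of $\CA^G$.
\end{proof}

\section{Consequences}
\label{sec:consequences}

\subsection{Counting ergodic measures}
We need a supply of uniquely ergodic free subshifts. The following is a standard Toeplitz construction, included for completeness.

\begin{lemma}
\label{lemma:toeplitz}
Let $G$ be residually finite and let $\theta\in(0,1)$. There is a free subshift $Y_\theta\subset\{0,1\}^G$ with a unique invariant measure. This measure gives mass $\theta$ to $\{y:y(e)=1\}$, and it is isomorphic to an action by translations on a compact group.
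\end{lemma}
\begin{proof}
Let $G=\Gamma_0>\Gamma_1>\cdots$ be a strictly decreasing sequence of finite index normal subgroups with trivial intersection. Let $H=\varprojlim G/\Gamma_n$, with Haar measure $m$, and let $H_n$ be the kernel of $H\to G/\Gamma_n$. The measures of the clopen subsets of $H_n\setminus H_{n+1}$ are dense in $[0,m(H_n\setminus H_{n+1})]$. We can therefore inductively choose nonempty proper clopen subsets $O_n$ of $H_n\setminus H_{n+1}$ with
\[
0<\theta-\sum_{j\leq n}m(O_j)<m(H_{n+1}).
\]
Let $f$ be the indicator function of $\bigcup_nO_n$. Then $\int f\,dm=\theta$, the function $f$ is locally constant on $H\setminus\{e\}$, and every neighborhood of $e$ contains nonempty open sets on which $f=0$ and on which $f=1$. The set
\[
\widehat Y=\{(z,y)\in H\times\{0,1\}^G: y(g)=f(g^{-1}z)\text{ for all }g\in G\text{ with }g\neq z\}
\]
is closed and invariant. Let $Y_\theta$ be its projection to $\{0,1\}^G$.

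Suppose that $(z,y),(z',y)\in\widehat Y$ and set $z''=z^{-1}z'$. Then $f(v)=f(vz'')$ for all but at most two points $v$ of the dense set $Gz$. If $z''\neq e$, the right side is constant for $v$ near $e$, while the left side is not. Hence $z=z'$, and $Y_\theta$ is conjugate to $\widehat Y$. The factor map $\widehat Y\to H$ is one-to-one over the complement of the null set $G$. Since the action on $H$ is free and uniquely ergodic, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:groups}]
Choose distinct $\theta_1,\dots,\theta_N\in(0,1)$ and let $Y=Y_{\theta_1}\cup\dots\cup Y_{\theta_N}$, which is empty when $N=0$. This subshift is free, and so it omits $\zero$. It has exactly $N$ ergodic measures, all nonatomic. The first statement now follows from Theorem~\ref{th:model}.

For the converse in the second statement, we recall the observation from~\cite{CKS}: in a CAM system each $g\neq e$ acts nontrivially on some finite orbit, and so the group is residually finite. The group is infinite because a transitive system has a dense orbit.
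\end{proof}

\subsection{Models, entropy, and simplices}

\begin{proof}[Proof of Corollary~\ref{cor:Z}]
For the first statement, add a letter to the alphabet and apply Lemma~\ref{lemma:nearly-free} and Theorem~\ref{th:model}. For the second, the Jewett--Krieger Theorem~\cite{jewett, krieger-JK} provides a minimal and uniquely ergodic model on a Cantor set. Such a $\Z$-system is free, and so Theorem~\ref{th:model} applies to it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
For $s\neq e$, let $\Xi_s$ be the set of $z\in\{1,2,3\}^G$ with $z(g)\neq z(gs)$ for all $g$. No point of $\Xi_s$ is fixed by $s$. Thus, if $\Delta$ is a Cantor set, then $Y=\Delta^G\times\prod_{s\neq e}\Xi_s$ is a free zero-dimensional system. Consider a free Borel action of $G$ on a standard Borel space $V$. The graph joining each $v$ to $sv$ has degree at most $2$, and so it has a proper Borel coloring $f_s\colon V\to\{1,2,3\}$ by~\cite[Proposition 4.6]{KST}. Let $f\colon V\to\Delta$ be a Borel injection. The maps $v\mapsto(f(g^{-1}v))_{g\in G}$ and $v\mapsto(f_s(g^{-1}v))_{g\in G}$ together give an equivariant Borel injection $V\to Y$. Hence the system $X$ obtained from $Y$ by Theorem~\ref{th:model} carries every essentially free action.

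In particular, $X$ carries the Bernoulli shift with nonatomic base. For sofic groups, and so for residually finite groups, this shift has no finite generating partition~\cite{KL-bernoulli}. In an expansive system every finite partition into sets of small diameter is generating, and so $X$ is not expansive. This proves~\eqref{item:universal}.

Now let $G$ be amenable. Measures on finite orbits have entropy zero. By the variational principle for amenable groups (see~\cite[Chapter 9]{KL-book}), the systems $X$ and $Y$ in Theorem~\ref{th:model} therefore have the same topological entropy when $Y\neq\emptyset$. The system in~\eqref{item:universal} has infinite entropy. For $q\geq1$ and $\theta\in(0,1)$, let $Y$ be the set of $y\in\{0,1,\dots,q\}^G$ with $1_{\supp y}\in Y_\theta$. This subshift is free. The subshift $Y_\theta$ has entropy zero, and by unique ergodicity the frequency of the letter $1$ along a F{\o}lner sequence converges to $\theta$ uniformly on $Y_\theta$. Counting patterns shows that $Y$ has entropy $\theta\log q$. These values cover $[0,\infty)$, which proves~\eqref{item:entropy}.

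Finally, Cortez and Petite~\cite[Theorem A]{CP} show that for a countably infinite amenable residually finite group, every metrizable Choquet simplex is affinely homeomorphic to $\CM(Y)$ for some subshift $Y$ that is an extension of a free odometer. Such a subshift is free, and~\eqref{item:simplex} follows from Theorem~\ref{th:model}.
\end{proof}

\begin{remark}
\label{remark:sharp}
Let $G$ be abelian and let $X$ be an infinite CAM $G$-system. The fixed point set of any $g\neq e$ is closed, invariant, and proper, and so it is finite. Hence every nonatomic invariant measure on $X$ is essentially free. Combined with Corollary~\ref{cor:general}\eqref{item:universal}, this shows that an action of a countably infinite residually finite abelian group on a nonatomic standard probability space has a CAM model if and only if it is essentially free. It also shows that Theorem~\ref{th:model} fails when $\Z^2$ acts on $Y=\{0,1\}^\Z$ through its first coordinate.

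Furthermore, $X$ has no isolated points, and so it is uncountable and contains a point with trivial stabilizer. If $X$ is zero-dimensional, a small clopen neighborhood $U$ of this point is $\ell$-separated, and $X\setminus GU$ is finite by the CAM property. Thus $X$ is nearly free. For these groups, Theorem~\ref{th:model} therefore accounts for the nonatomic measures of all zero-dimensional CAM systems.
\end{remark}

\begin{remark}
Amenability cannot simply be dropped from Corollary~\ref{cor:general}\eqref{item:simplex}. If $G$ has property (T), then the ergodic measures of any $G$-system form a closed set~\cite{GW}. If $\Mna(X)$ is compact, its extreme points then form a closed set as well, and this excludes, for example, the Poulsen simplex.
\end{remark}

\section{Further directions}
\label{sec:further}

Theorem~\ref{th:model} starts from a compact system. We do not know whether a Borel system suffices, even for $\Z$.

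\begin{question}
Is every aperiodic Borel automorphism of a standard Borel space isomorphic to a CAM $\Z$-system, after discarding sets that are null for all nonatomic invariant measures?
\end{question}

The second statement of Corollary~\ref{cor:Z} extends to a residually finite group whenever the given action has a uniquely ergodic free zero-dimensional model. Our method does not produce such a model.

\begin{question}
Let $G$ be a countable nonamenable residually finite group. Is every essentially free ergodic action of $G$ isomorphic to the unique nonatomic invariant measure of some CAM system?
\end{question}

Finally, the periodic measures $\pi_n$ in our construction converge to a point mass, and so they do not equidistribute. It would be interesting to know which measures can arise when they do.

\begin{question}
Which measure preserving actions arise from a CAM system that has a unique nonatomic invariant measure, to which the uniform measures on its finite orbits converge?
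\end{question}

\begin{thebibliography}{99}

\bibitem{BPP} J.~Balogh, Y.~Peres, and G.~Pete. Bootstrap percolation on infinite trees and non-amenable groups. {\em Combin. Probab. Comput.} {\bf 15} (2006), 715--730.

\bibitem{CG} M.~I.~Cortez and J.~G\'omez. Almost 1-1 extensions of Furstenberg--Weiss type and test for amenability. arXiv:2403.06982.

\bibitem{CP} M.~I.~Cortez and S.~Petite. Invariant measures and orbit equivalence for generalized Toeplitz subshifts. {\em Groups Geom. Dyn.} {\bf 8} (2014), 1007--1045.

\bibitem{CKS} V.~Cyr, B.~Kra, and S.~Schmieding. Chaotic almost minimal actions. arXiv:2404.15476.

\bibitem{day} M.~M.~Day. Convolutions, means, and spectra. {\em Illinois J. Math.} {\bf 8} (1964), 100--111.

\bibitem{downarowicz} T.~Downarowicz. Minimal models for noninvertible and not uniquely ergodic systems. {\em Israel J. Math.} {\bf 156} (2006), 93--110.

\bibitem{DY} T.~Downarowicz and X.~Ye. When every point is either transitive or periodic. {\em Colloq. Math.} {\bf 93} (2002), 137--150.

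\bibitem{FH} B.~Frej and D.~Huczek. Minimal models for actions of amenable groups. {\em Groups Geom. Dyn.} {\bf 11} (2017), 567--583.

\bibitem{furstenberg} H.~Furstenberg. Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation. {\em Math. Systems Theory} {\bf 1} (1967), 1--49.

\bibitem{GW} E.~Glasner and B.~Weiss. Kazhdan's property T and the geometry of the collection of invariant measures. {\em Geom. Funct. Anal.} {\bf 7} (1997), 917--935.

\bibitem{jewett} R.~I.~Jewett. The prevalence of uniquely ergodic systems. {\em J. Math. Mech.} {\bf 19} (1970), 717--729.

\bibitem{KST} A.~S.~Kechris, S.~Solecki, and S.~Todorcevic. Borel chromatic numbers. {\em Adv. Math.} {\bf 141} (1999), 1--44.

\bibitem{KL-bernoulli} D.~Kerr and H.~Li. Bernoulli actions and infinite entropy. {\em Groups Geom. Dyn.} {\bf 5} (2011), 663--672.

\bibitem{KL-book} D.~Kerr and H.~Li. {\em Ergodic theory: independence and dichotomies}. Springer, 2016.

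\bibitem{kesten} H.~Kesten. Full Banach mean values on countable groups. {\em Math. Scand.} {\bf 7} (1959), 146--156.

\bibitem{krieger-JK} W.~Krieger. On unique ergodicity. In {\em Proceedings of the Sixth Berkeley Symposium on Mathematical Statistics and Probability, Vol. II}, 327--346. Univ. California Press, 1972.

\bibitem{krieger} W.~Krieger. On the subsystems of topological Markov chains. {\em Ergodic Theory Dynam. Systems} {\bf 2} (1982), 195--202.

\bibitem{phelps} R.~R.~Phelps. {\em Lectures on Choquet's theorem}, second edition. Lecture Notes in Math. 1757. Springer, 2001.

\bibitem{salo} V.~Salo. Nonexpansive chaotic almost minimal systems on residually finite groups. arXiv:2408.03052.

\bibitem{weiss} B.~Weiss. Minimal models for free actions. In {\em Dynamical systems and group actions}, Contemp. Math. 567, 249--264. Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
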